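\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Purely imaginary Coulomb zeros]{The purely imaginary zeros of the regular Coulomb wave function via Herglotz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Coulomb wave function, Bessel function, non-real zeros, Herglotz function}
\subjclass[2020]{33C15, 33C10, 30C15}

\begin{abstract}
We determine how the non-real zeros of the regular Coulomb wave function $F_L(\eta,\cdot)$ with real parameters are divided among the quadrants and the imaginary axis. This supplies the part of Hurwitz's theorem that is missing from its Coulomb version due to Baricz and \v{S}tampach. Contrary to what numerical experiments had suggested, every $\eta\neq0$ admits infinitely many $L$ with purely imaginary zeros. For fixed $L$, each zero crosses the imaginary axis at most once as $\eta$ runs through $(0,\infty)$, and the exact number of crossings is expressed in terms of Bessel functions.
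\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Hurwitz~\cite{Hu} tells how many non-real zeros the Bessel function $J_\nu$ has for $\nu<-1$, and when two of them are purely imaginary. The zeros being symmetric in both axes, this gives their number in each quadrant. The regular Coulomb wave function $F_L(\eta,\cdot)$ reduces to a Bessel function for $\eta=0$. For other real $\eta$, the symmetry in the imaginary axis is lost.

The zeros of $F_L(\eta,\cdot)$ are real if $L>-3/2$; see Ikebe~\cite{Ik} and \v{S}tampach and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{SS}. Baricz and \v{S}tampach~\cite{BS} proved by means of Hankel determinants that there are exactly $\lfloor-L-1/2\rfloor$ conjugate pairs of non-real zeros if $L<-3/2$. Their theorem does not locate these zeros, and it has no counterpart of Hurwitz's claim on the imaginary axis. On numerical grounds, they suggested that purely imaginary zeros are peculiar to the case $\eta=0$ \cite[Rem.~13]{BS}. Later work of Chung~\cite{Ch} treats interlacing and monotonicity of the real zeros. The half-plane results for Whittaker functions in~\cite{BMN} require a real first index and a positive second one, whereas here the first is imaginary and the second is negative.

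The aim of this article is to complete the Hurwitz-type theorem. We show that the zeros in the upper half-plane have distinct real parts, which lie between the real zeros nearest to the origin. As $\eta$ increases from $0$ to $\infty$, each of these zeros meets the imaginary axis at most once, passing from left to right, and we identify those which do. In particular, we find the exact number of $\eta>0$ for which purely imaginary zeros exist. It grows linearly in $|L|$ as long as $2L$ keeps away from the integers. We also show that, for each $\eta\neq0$ and $n\in\N$, the middle zero is purely imaginary for exactly one $L\in(-2n-1/2,-2n)$.

Two of our tools are old. Counting zeros through the mapping given by a quotient of two solutions goes back to Klein~\cite{Kl}. The identity for $\Im(w'\overline w)$ used below is Hille's Green transform~\cite{Hi}, which is also the method of~\cite{BMN}. The main new step is an inequality that fixes the direction of every crossing. It comes from two Herglotz representations, one in the radial variable and one in the parameter.

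The main results are Theorems~\ref{thm:main} and~\ref{thm:curves}. In Section~\ref{sec:herglotz}, we fix the notation and derive the representation in the radial variable. Section~\ref{sec:ineq} contains the inequalities. In Section~\ref{sec:zeros}, they are applied to the zeros.

\section{Coulomb wave functions and the associated Herglotz functions}\label{sec:herglotz}

The function $F_L(\eta,\rho)$ solves the equation
\begin{equation}\label{eq:ode}
 \frac{d^2w}{d\rho^2}+\left(1-\frac{2\eta}{\rho}-\frac{L(L+1)}{\rho^2}\right)w=0
\end{equation}
and is a constant multiple of $\rho^{L+1}\phi_L(\eta,\rho)$, where
\[
 \phi_L(\eta,\rho):=e^{-i\rho}\,{}_1F_1(L+1-i\eta;2L+2;2i\rho).
\]
By the zeros of $F_L(\eta,\cdot)$ we mean those of $\phi_L(\eta,\cdot)$. For real parameters, the latter is a real entire function with simple zeros, and $\phi_L(-\eta,\rho)=\phi_L(\eta,-\rho)$. So it suffices to consider $\eta\geq0$ and the open upper half-plane $\C_+$. We shall use the following two results.

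\begin{thm}\label{thm:known}\leavevmode
\begin{enumerate}[{\upshape i)}]
\item {\upshape(Hurwitz~\cite{Hu})} If $\alpha>1$ is not an integer, then $J_{-\alpha}$ has exactly $\lfloor\alpha/2\rfloor$ zeros in the open first quadrant. On the positive imaginary axis, it has one zero if $\lfloor\alpha\rfloor$ is odd and none otherwise.
\item {\upshape(Baricz and \v{S}tampach \cite[Thm.~11]{BS})} If $L<-3/2$, $2L\notin\Z$, and $\eta\in\R$, then $\phi_L(\eta,\cdot)$ has exactly $\lfloor-L-1/2\rfloor$ zeros in $\C_+$.
\end{enumerate}
\end{thm}

A Herglotz function is a holomorphic map $N:\C_+\to\C_+$. It has the form
\begin{equation}\label{eq:herglotz}
 N(\kappa)=A+B\kappa+\int_\R\left(\frac1{\lambda-\kappa}-\frac{\lambda}{1+\lambda^2}\right)dn(\lambda)
\end{equation}
with $A\in\R$, $B\geq0$, and a positive measure $n$. Hence $y^{-1}\Im N(iy)$ is non-increasing and $y\Im N(iy)$ is non-decreasing. If $N$ continues holomorphically to $(-\infty,\lambda_0)$ with real values, then $n$ is carried by $[\lambda_0,\infty)$. If these values are positive, then $N(\kappa)=N_\infty+\int(\lambda-\kappa)^{-1}dn(\lambda)$ with $N_\infty\geq0$; see~\cite{KK}.

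Throughout the paper,
\[
 \mu:=-L-\tfrac12>1,\qquad \ell:=-L-1=\mu-\tfrac12,\qquad u:=\pi\eta .
\]
Equation~\eqref{eq:ode} is unchanged when $L$ is replaced by $\ell$. Let $F=F_\ell(\eta,\cdot)$ and $G=G_\ell(\eta,\cdot)$ be its regular and irregular solutions, and put $H:=G+iF$. They satisfy $F'G-FG'=1$, and $F,G$ are real on $(0,\infty)$. For $\rho\neq0$ with $\Im\rho\geq0$, let $z:=-2i\rho$ and consider the Whittaker functions $M=M_{-i\eta,\mu}(z)$ and $W=W_{-i\eta,\mu}(z)$. By \cite[\S33.2]{DLMF},
\[
 P:=FH=\frac{i\,\Gamma(\ell+1+i\eta)}{2\Gamma(2\mu+1)}\,MW,\qquad
 S:=e^{i\pi\mu-u}\frac HF=\frac{2\Gamma(2\mu+1)}{\Gamma(\ell+1-i\eta)}\,\frac WM .
\]
In particular,
\begin{equation}\label{eq:sym}
 P(-\overline\rho;-\eta)=-\overline{P(\rho;\eta)},\qquad S(-\overline\rho;-\eta)=\overline{S(\rho;\eta)}.
\end{equation}

We need the standard asymptotics \cite[\S\S13.14, 13.19]{DLMF}. As $\rho\to0$,
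\begin{equation}\label{eq:zero}
 P=\frac{\rho}{2\mu}\bigl(1+O(\rho)\bigr),\qquad S=e^{\Xi+u}z^{-2\mu}\bigl(1+O(\rho)\bigr),
\end{equation}
where
\[
 \Xi:=\log\frac{2\Gamma(2\mu)\Gamma(2\mu+1)}{|\Gamma(\mu+1/2+i\eta)|^2}-u .
\]
As $\rho\to\infty$, both $e^{-z/2}M$ and $e^{z/2}W$ are $O(|z|^{|\Im\eta|})$, and $S\to0$ along vertical lines. These estimates are locally uniform for complex parameters. By Cauchy's inequalities, the error terms in~\eqref{eq:zero} may therefore be differentiated in $\eta$ and $\mu$. Likewise, for real $\eta$, one differentiation in $\eta$ costs at most a factor $\log|z|$ at infinity. From now on, $\eta$ is real.

Set $f(x):=F_\ell(\eta,x)$ and $f(-x):=F_\ell(-\eta,x)$ for $x>0$, and define
\[
 A_\pm(\rho):=\frac\rho\pi\int_{\pm x>0}\frac{f(x)^2\,dx}{x(x-\rho)},\qquad
 q(\eta):=\int_0^\infty\frac{F_\ell(\eta,x)^2}{x^2}\,dx .
\]

\begin{lem}\label{lem:rep}
One has $P=A_++A_-$ and $q(\eta)+q(-\eta)=\pi/(2\mu)$. The function $S$ has a holomorphic logarithm $\Theta$ in $\C_+$ with $\Im\Theta(iy)\to0$ as $y\to0+$, and
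\begin{equation}\label{eq:V}
 \Theta'=-\frac1P,\qquad V:=P\,\partial_\eta\Theta=\pi(A_--A_+).
\end{equation}
Moreover, $P$, $\Theta'$, and $-\partial_\eta\Theta$ are Herglotz functions of $\rho$.
\end{lem}

\begin{proof}
Suppose $U$ is holomorphic in $\C_+$, continuous up to $\R$, $O(\rho)$ at the origin, and $O(\log|\rho|)$ at infinity. Then $U/\rho$ belongs to the Hardy space $H^2$, whence
\begin{equation}\label{eq:schwarz}
 U(\rho)=\frac\rho\pi\int_\R\frac{\Im U(x)}{x(x-\rho)}\,dx .
\end{equation}
By~\eqref{eq:sym}, $\Im P=f^2$ on $\R$. Thus $P=A_++A_-$, and $\Im P>0$ in $\C_+$. The identity for $q$ follows by letting $\rho\to0$ along the imaginary axis. Since $F$ and $H$ do not vanish in $\C_+$, the logarithm $\Theta$ exists, and the Wronskian gives $\Theta'=-1/P$.

The function $V$ is a linear combination of $P$ and $M\partial_\eta W-W\partial_\eta M$, so~\eqref{eq:schwarz} applies to it. On $(0,\infty)$, one has $S=e^{i\pi\mu-u}(G/F+i)$ and hence
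\begin{equation}\label{eq:Vreal}
 V=-\pi P+F^2\,\partial_\eta(G/F).
\end{equation}
Therefore $\Im V=-\pi f^2$ on $(0,\infty)$. By~\eqref{eq:sym}, $\Im V=\pi f^2$ on $(-\infty,0)$, which proves~\eqref{eq:V}.

Finally, the argument of $A_+/\rho$ lies in $(0,\pi-\arg\rho)$ and that of $A_-/\rho$ lies in $(-\arg\rho,0)$. Hence $A_+/A_-\in\C_+$, and so $-\partial_\eta\Theta=\pi(A_+-A_-)/(A_++A_-)\in\C_+$.
\end{proof}

\section{Inequalities on the imaginary axis}\label{sec:ineq}

For $y>0$, we write
\[
 \Theta(iy)=\beta-i\psi,\qquad P(iy)=ige^{-i\omega},
\]
with real $\beta$ and $\psi$, $g>0$, and $|\omega|<\pi/2$. Then~\eqref{eq:V} gives
\begin{equation}\label{eq:dy}
 \partial_y\beta=-\frac{\cos\omega}{g},\qquad \partial_y\psi=\frac{\sin\omega}{g}.
\end{equation}
Further, put
\[
 h(x):=\frac{y^2}{x(x^2+y^2)},\qquad a(\eta):=\frac1\pi\int_0^\infty F_\ell(\eta,x)^2h(x)\,dx,
\]
and $s:=a(-\eta)+a(\eta)$, $\delta:=a(-\eta)-a(\eta)$. Since $\Re A_\pm(iy)=\mp a(\pm\eta)$, Lemma~\ref{lem:rep} yields
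\begin{equation}\label{eq:sdelta}
 \Re P(iy)=g\sin\omega=\delta,\qquad \Re V(iy)=\pi s .
\end{equation}

\begin{lem}\label{lem:basic}
Let $\eta>0$. Then $\psi>0$, the ratio $\psi/y$ is non-increasing in $y$, and
\[
 \partial_y\beta\leq-\frac{2\mu}{y},\qquad \tan\omega\leq\frac{\psi}{2\mu}.
\]
\end{lem}

\begin{proof}
For $\eta=0$, one has $\psi=0$. Moreover, $\partial_\eta\psi$ is the imaginary part of the Herglotz function $-\partial_\eta\Theta$ at $iy$. Integration in $\eta$ gives the first two claims. The function $-y\,\partial_y\beta=y\Im\Theta'(iy)$ is non-decreasing and tends to $2\mu$ as $y\to0+$, which gives the third. The last one follows from~\eqref{eq:dy} and $\partial_y\psi\leq\psi/y$.
\end{proof}

The next lemma uses the dependence on the complex parameter $\kappa=-i\eta$.

\begin{lem}\label{lem:kappa}
Let $\mu\geq3/2$, $\eta>0$, and $E:=g\psi/u$. Then $\omega>0$, and
\[
 E\leq2a(0),\qquad s\geq\left(1-\frac{u^2}{8}\right)E .
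\]
\end{lem}

\begin{proof}
For $\kappa\in\C\setminus[\ell+1,\infty)$ and $z>0$, let $M=M_{\kappa,\mu}(z)$, $W=W_{\kappa,\mu}(z)$, and
\[
 K(\kappa):=\frac{\Gamma(\ell+1-\kappa)}{2\Gamma(2\mu+1)}\,MW,\qquad R(\kappa):=\Gamma(\ell+1-\kappa)\,\frac WM .
\]
For real $\kappa<\ell+1$, both $M$ and $W$ are positive, by the power series of $M$ and the Laplace integral for $W$. For non-real $\kappa$, Whittaker's equation gives
\begin{equation}\label{eq:green}
 \Im(M'\overline M)=-\Im\kappa\int_0^z|M(t)|^2\frac{dt}t,\qquad
 \Im(W'\overline W)=\Im\kappa\int_z^\infty|W(t)|^2\frac{dt}t .
\end{equation}
So $M$ and $W$ never vanish, and $\Im(W'/W-M'/M)>0$ for $\kappa\in\C_+$. By the Wronskian,
\[
 \frac{W'}W-\frac{M'}M=-\frac1{2K}=\partial_z\log R .
\]
As $z^{2\mu}R\to\Gamma(2\mu)$ for $z\to0+$, we may choose $\log R$ with imaginary part tending to $0$. Then $K$ and $\log R$ are Herglotz functions of $\kappa$. On $(-\infty,\ell+1)$ they are holomorphic, $K$ is positive, and $\log R$ is real. Note that $\ell+1\geq2$.

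Now take $z=2y$. Then $ge^{i\omega}=K(i\eta)$, and the representation of $K$ shows that
\[
 g\leq K(0),\qquad 0<\omega\leq\arctan(\eta/2).
\]
Up to a real constant, $\Theta(iy)=\log R(-i\eta)-\log|\Gamma(\ell+1+i\eta)|^2$. Let $B$ and $n$ belong to $\log R$ as in~\eqref{eq:herglotz}. Then
\[
 \frac\psi\eta=B+\int\frac{dn(\lambda)}{\lambda^2+\eta^2},
\]
and~\eqref{eq:sdelta} becomes
\[
 \pi s=g\left(B\cos\omega+\int\frac{\cos\bigl(\omega+2\arctan(\eta/\lambda)\bigr)}{\lambda^2+\eta^2}\,dn(\lambda)\right)-\delta\,\partial_\eta\log|\Gamma(\ell+1+i\eta)|^2 .
\]
The last term, taken with its sign, is non-negative, because $\delta>0$ and $|\Gamma(\ell+1+i\eta)|$ decreases for $\eta>0$. All the angles lie in $[0,3\eta/2]$, so their cosines are at least $1-9\eta^2/8\geq1-u^2/8$. This proves the bound for $s$. At $\eta=0$, the same formula reads $2\pi a(0)=K(0)\bigl(B+\int\lambda^{-2}dn\bigr)$, which is at least $g\psi/\eta$.
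\end{proof}

\begin{lem}\label{lem:transport}
If $\mu\geq3/2$ and $\eta>0$, then
\[
 a(\eta)\geq e^{-3u/4}a(0),\qquad \delta\leq s\tanh(3u/8).
\]
\end{lem}

\begin{proof}
Let first $\eta\in\R$ be arbitrary. By~\eqref{eq:V} and~\eqref{eq:Vreal}, the function $v:=F^2\partial_\eta(G/F)$ equals $2\pi A_-$ on $(0,\infty)$. With $\theta:=t/(x+t)$, this means that
\[
 \frac{v(x)}{x}=2\int_0^\infty\frac{f(-t)^2}{t^2}\,\theta\,dt,\qquad v'(x)=2\int_0^\infty\frac{f(-t)^2}{t^2}\,\theta^2\,dt .
\]
Since $(G/F)'=-F^{-2}$, equating the mixed derivatives of $G/F$ gives
\[
 \partial_\eta(F^2)=v'F^2-v\,(F^2)'.
\]
We multiply by $h$ and integrate by parts. This is legitimate because $F^2$ and $\partial_\eta(F^2)$ are $O(x^{2\mu+1})$ at the origin, while these functions and $v$ are $O(\log x)$ at infinity. The result is
\[
 a'(\eta)=\frac1\pi\int_0^\infty F^2h\left(2v'+\frac{h'}{h}\,v\right)dx .
\]
Here $h'/h\geq-3/x$ and $2\theta^2-3\theta\geq-9/8$, so that $a'(\eta)/a(\eta)\geq-\frac94\,q(-\eta)$.

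By Lemma~\ref{lem:rep}, $q(\eta)+q(-\eta)\leq\pi/3$. For $\eta>0$, integration over $[0,\eta]$ therefore gives the first inequality. Integration over $[-\eta,\eta]$ gives $a(-\eta)\leq e^{3u/4}a(\eta)$, which is the second.
\end{proof}

Together, the last two lemmas imply the inequality that governs the crossings.

\begin{prop}\label{prop:key}
For $\mu\geq3/2$, $\eta>0$, and $y>0$, one has
\begin{equation}\label{eq:key}
 s-\delta\tanh u>\frac{2g\psi}{\sinh2u}.
\end{equation}
\end{prop}

\begin{proof}
The right-hand side equals $2uE/\sinh2u$. If $u\geq3/2$, the left-hand side is at least
\[
 s-\delta=2a(\eta)\geq e^{-3u/4}E .
\]
The function $e^{-3u/4}\sinh(2u)/(2u)$ increases on $[3/2,\infty)$. It exceeds $1$ at $u=3/2$, since $\frac13\sinh3>3.3>e^{9/8}$. This proves~\eqref{eq:key} for $u\geq3/2$.

If $u\leq3/2$, the left-hand side is at least
\[
 s\bigl(1-\tanh(3u/8)\tanh u\bigr)=\frac{s\cosh(5u/8)}{\cosh(3u/8)\cosh u}\geq\left(1-\frac{u^2}8\right)\frac{\cosh(u/4)}{\cosh u}\,E .
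\]
So we need $(1-u^2/8)\cosh(u/4)\sinh u>u$. With $t=u^2\in(0,9/4]$, it suffices that
\[
 (1-t/8)(1+t/32)(1+t/6)>1 .
\]
This product is log-concave in $t$, equals $1$ at $t=0$, and equals $34661/32768$ at $t=9/4$.
\end{proof}

The last lemma of this section is needed only for Theorem~\ref{thm:curves}.

\begin{lem}\label{lem:mu}
Let $\mu\geq3/2$ and $\eta>0$. Then $|\partial_\mu\psi|\leq\psi$. If $\beta\geq u$, then also $\partial_\mu\beta>-1$.
\end{lem}

\begin{proof}
The functions $w_0(y):=M_{-i\eta,\mu}(2y)$ and $w_\infty(y):=W_{-i\eta,\mu}(2y)$ solve
\[
 w''=\left(1+\frac{2i\eta}y+\frac{\ell(\ell+1)}{y^2}\right)w .
\]
Hence $|w|''\geq\ell(\ell+1)y^{-2}|w|$. Taking Wronskians with $y^{\ell+1}$ and $y^{-\ell}$, we see that $y^{-\ell-1}|w_0|$ is non-decreasing and $y^{\ell}|w_\infty|$ is non-increasing.

Put $k(t):=w_0(t)^2/w_0(y)^2$ for $t<y$, and $k(t):=w_\infty(t)^2/w_\infty(y)^2$ for $t>y$. Then $|k|\leq(t/y)^{1+2\mu}$ and $|k|\leq(t/y)^{1-2\mu}$, respectively. We have $\partial_y\Theta(iy)=w_\infty'/w_\infty-w_0'/w_0$. So~\eqref{eq:green} and the differential equation, differentiated in $\mu$, give
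\[
 \partial_y\psi=2\eta\int_0^\infty|k|\,\frac{dt}t,\qquad \partial_\mu\partial_y\Theta(iy)=-2\mu\int_0^\infty k\,\frac{dt}{t^2}.
\]
In particular, $|\partial_\mu\partial_y\beta|\leq2/y$.

By~\eqref{eq:green} and the bounds on $|k|$, the arguments of $w_0$ and $w_\infty$ have derivatives of modulus at most $\eta/\ell\leq\eta$. Hence $|\Im k|\leq2\eta|t-y||k|$. The mean of $|1-y/t|$ equals $1/(2\mu)$, both for the weight $t^{2\mu}$ on $(0,y)$ and for the weight $t^{-2\mu}$ on $(y,\infty)$. The ratio of $|k|/t$ to either weight decreases as $t$ moves away from $y$. Thus Chebyshev's integral inequality yields
\[
 |\partial_\mu\partial_y\psi|\leq4\mu\eta\int_0^\infty|k|\left|1-\frac yt\right|\frac{dt}t\leq\partial_y\psi .
\]
Integration from $y=0$ proves the first claim.

Let primes on $\Xi$ denote derivatives in $\mu$. By~\eqref{eq:zero}, Lemma~\ref{lem:basic}, and the bound on $\partial_\mu\partial_y\beta$,
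\[
 \beta\leq\Xi+u-2\mu\log2y,\qquad \partial_\mu\beta\geq\Xi'-2\log2y .
\]
So $\beta\geq u$ implies $\mu\,\partial_\mu\beta\geq\mu\Xi'-\Xi$. Let $\Psi$ be the digamma function. For $\mu\geq1/2$,
\[
 \Xi''\geq4\Psi'(2\mu)-2\Psi'(\mu+1/2)\geq\frac2\mu-\frac2\mu=0 .
\]
Hence $\mu\Xi'-\Xi$ is at least its value at $\mu=1/2$, which is
\[
 \Psi(1)+\Psi(2)-\Re\Psi(1+i\eta)-\log\frac{1-e^{-2u}}{u}.
\]
Comparing the series for $\Psi$ with an integral, we get $\Re\Psi(1+i\eta)\leq\Psi(2)+\log(1+\eta)$. Also $(1-e^{-2u})/u\leq2/(1+u)$, because $\tanh u\leq u$. Therefore $\mu\,\partial_\mu\beta\geq\Psi(1)-\log2>-3/2$, and the second claim follows.
\end{proof}

\section{An application to the non-real zeros}\label{sec:zeros}

In this section, $L<-3/2$, $2L\notin\Z$, and $m:=\lfloor\mu\rfloor$. One has $M_{-i\eta,-\mu}(z)=z^{L+1}\phi_L(\eta,\rho)$. The connection formula \cite[Eq.~13.14.33]{DLMF} and the reflection formula for $\Gamma$ show that $S-c$ is a non-zero constant multiple of $M_{-i\eta,-\mu}/M_{-i\eta,\mu}$, where
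\[
 c:=-\frac{2\cos\pi(\mu-i\eta)}{\sin2\pi\mu}=-\frac{\cosh u}{\sin\pi\mu}-i\,\frac{\sinh u}{\cos\pi\mu}.
\]
Thus the zeros of $\phi_L(\eta,\cdot)$ with $\Im\rho\geq0$ are the solutions of $S(\rho)=c$. Note that
\[
 c=(-1)^{m+1}|c|e^{i\tau},\qquad \tau:=\arctan(\tan\pi\mu\,\tanh u),
\]
and that $|c|\geq\cosh u+|\sinh u|=e^{|u|}$ by the Cauchy--Schwarz inequality.

As $\beta$ decreases from $+\infty$ to $-\infty$, there is a unique $y_*>0$ at which $\beta=\log|c|$. From now on, the quantities of Section~\ref{sec:ineq} are evaluated at $y=y_*$, and we put
\[
 \Delta:=\psi+\tau .
\]
This is a real analytic function of $(\mu,\eta)$ which vanishes for $\eta=0$.

\begin{prop}\label{prop:sign}
Let $\eta\in\R$, and let $x_-$ and $x_+$ be the largest negative and the smallest positive zero of $F_L(\eta,\cdot)$. The zeros in $\C_+$ can be numbered so that
\begin{equation}\label{eq:order}
 x_-<\Re z_m<\dots<\Re z_1<x_+,
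\end{equation}
and then
\begin{equation}\label{eq:sign}
 \sgn\Re z_j=\sgn\bigl(\Delta-\pi(2j-m-1)\bigr).
\end{equation}
\end{prop}

\begin{proof}
For $x>0$, the phase $\vartheta(x)=\arg H(x)$ increases from $0$ to $\infty$, and $S=e^{i\pi\mu-u}e^{i\vartheta}/\sin\vartheta$. Since $|c|\geq e^{|u|}$, there is a smallest $\xi_+>0$ with $|S(\xi_+)|=|c|$, and $\vartheta(\xi_+)\leq\pi/2$. By~\eqref{eq:zero}, $\Im\Theta(\xi_+)=\pi\mu+\vartheta(\xi_+)>\pi\mu$. By~\eqref{eq:sym}, there is likewise a largest $\xi_-<0$ with $|S(\xi_-)|=|c|$, and $\Im\Theta(\xi_-)<-\pi\mu$. On $(\xi_-,\xi_+)$ we have $|S|>|c|$, so this interval contains no zero.

As $\Im\Theta'>0$, the modulus $|S|$ strictly decreases to $0$ along each vertical line in $\C_+$. Hence the part of the level set $|S|=|c|$ over $(\xi_-,\xi_+)$ is the graph of a positive analytic function. This graph joins $\xi_-$ to $\xi_+$ and passes through $iy_*$. Along it, $d\rho=-iP\,d(\Im\Theta)$, and so $d(\Re\rho)=\Im P\,d(\Im\Theta)$. Thus $\Im\Theta$ increases strictly with $\Re\rho$ and takes every value in $[-\pi\mu,\pi\mu]$.

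This interval contains the numbers $\pi(m+1-2j)+\tau$ for $1\leq j\leq m$. At the corresponding points $z_j$ of the graph, $S=c$. By Theorem~\ref{thm:known}, there are no other zeros in $\C_+$. This proves~\eqref{eq:order}, and comparison with $\Im\Theta(iy_*)=-\psi$ gives~\eqref{eq:sign}.
\end{proof}

\begin{prop}\label{prop:mono}
Let $\mu>3/2$ and $\eta>0$. If $\tan\pi\mu>0$, then $\partial_\eta\Delta>0$. If $\tan\pi\mu<0$, then $\partial_\eta(\Delta/\tanh u)>0$. In either case, $\partial_\eta\Delta>0$ wherever $\Delta\geq0$.
\end{prop}

\begin{proof}
Differentiate the identity $\Theta(iy_*)=\log|c|+i(\tau-\Delta)$ in $\eta$, multiply by $P(iy_*)$, and take real parts. The term with $\partial_\eta y_*$ drops out by~\eqref{eq:V}, and~\eqref{eq:sdelta} gives
\[
 g\cos\omega\,\partial_\eta\Delta=\pi s-\delta\,\partial_\eta\log|c|+g\cos\omega\,\partial_\eta\tau .
\]
From the definition of $c$,
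\[
 \partial_\eta\log|c|=\pi\tanh u+\frac{2\pi\sin^2\tau}{\sinh2u},\qquad \partial_\eta\tau=\frac{2\pi\sin\tau\cos\tau}{\sinh2u}.
\]
Consequently,
\begin{equation}\label{eq:Delta'}
 \frac{g\cos\omega}{\pi}\,\partial_\eta\Delta=s-\delta\tanh u+\frac{2\sin\tau\,(g\cos\omega\cos\tau-\delta\sin\tau)}{\sinh2u}.
\end{equation}
If $\tau>0$, the right-hand side is at least $s-\delta\tanh u-2\delta/\sinh2u=s-\delta\coth u$. This is positive by Lemma~\ref{lem:transport}.

Suppose that $\tau=-\sigma<0$. By~\eqref{eq:key}, the right-hand side of~\eqref{eq:Delta'} exceeds
\[
 \frac{2g}{\sinh2u}\bigl(\psi-\sin\sigma\cos(\sigma-\omega)\bigr).
\]
We claim that $\sin\sigma\cos(\sigma-\omega)+(\psi-\sigma)\cos\omega\leq\psi$. This is clear for $\sigma\leq\psi$. For $\psi\leq\sigma<\pi/2$, the left-hand side has $\sigma$-derivative $\cos(2\sigma-\omega)-\cos\omega$. This is non-positive because $0<\omega\leq\psi$ by Lemmas~\ref{lem:basic} and~\ref{lem:kappa}, so the claim holds here too. As $\Delta=\psi-\sigma$, we obtain
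\[
 \partial_\eta\Delta>\frac{2\pi\Delta}{\sinh2u}=\Delta\,\partial_\eta\log\tanh u.\qedhere
\]
\end{proof}

To state the main theorem, we define two integers that involve only Bessel functions. Let $r=r(L)$ be the number of zeros of $J_{2L+1}(w)$ in the sector $\pi/4<\arg w<\pi/2$. For even $m$, let $p=p(L):=m/2$. For odd $m$, the function $J_{L+1/2}$ has a unique zero $iy_0$ with $y_0>0$. We then let $p:=(m+1)/2$ if
\begin{equation}\label{eq:crit}
 \int_0^\infty\frac{y_0+x\cot\pi L}{x^2+y_0^2}\,J_{-L-1/2}(x)^2\,dx\geq0,
\end{equation}
and $p:=(m-1)/2$ otherwise.

\begin{thm}\label{thm:main}
Let $L<-3/2$ and $2L\notin\Z$. Number the zeros $z_j(\eta)\in\C_+$ of $F_L(\eta,\cdot)$ as in~\eqref{eq:order}. Then $p\leq r\leq m$, and there are numbers $0<\eta_{p+1}<\dots<\eta_r<\infty$, depending only on $L$, such that the following claims hold for all $\eta>0$.
\begin{enumerate}[{\upshape i)}]
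\item If $j\leq p$, then $\Re z_j(\eta)>0$.
\item If $p<j\leq r$, then $\sgn\Re z_j(\eta)=\sgn(\eta-\eta_j)$.
\item If $j>r$, then $\Re z_j(\eta)<0$.
\end{enumerate}
In particular, $F_L(\eta,\cdot)$ has purely imaginary zeros for exactly $r-p$ positive values of $\eta$, and for each of them it has exactly one conjugate pair of such zeros.
\end{thm}

\begin{proof}
We first show that for each $j$ there is $\eta_j\in[0,\infty]$ with
\[
 \sgn\Re z_j(\eta)=\sgn(\eta-\eta_j)\quad\text{for all }\eta>0 .
\]
By Lemma~\ref{lem:basic}, $\Delta>\tau>-\pi/2$. So~\eqref{eq:sign} gives $\eta_j=0$ for $j\leq m/2$. If $\mu<3/2$, then $m=1$ and $\Delta>\tau>0$, whence $\eta_1=0$. In the remaining cases, $\mu>3/2$ and the level $\pi(2j-m-1)$ is non-negative. By Proposition~\ref{prop:mono}, once $\Delta$ has reached this level at a positive $\eta$, it stays strictly above it. Hence $\eta_j$ exists. By~\eqref{eq:order}, the $\eta_j$ are non-decreasing in $j$, and those in $(0,\infty)$ are distinct.

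Next, we show that $\eta_j=0$ if and only if $j\leq p$. Since $\Delta\to0$ as $\eta\to0$, one has $\eta_j>0$ for $j>(m+1)/2$. It remains to treat $j=(m+1)/2$ for odd $m$. Here $y_*=y_0$ at $\eta=0$, by~\eqref{eq:sign}. If $\tan\pi\mu=\cot\pi L$ is positive, then $\Delta>0$ for $\eta>0$ and~\eqref{eq:crit} holds. If it is negative, then $\Delta/\tanh u$ is strictly increasing. Thus $\eta_j=0$ precisely when $\partial_\eta\Delta\geq0$ at $\eta=0$. At that point $\omega=0$ and $F(x)^2=\frac{\pi x}2J_\mu(x)^2$. So~\eqref{eq:Delta'} and Lemma~\ref{lem:rep} give
\[
 \frac g\pi\,\partial_\eta\Delta=s+g\tan\pi\mu=y_0\int_0^\infty\frac{y_0+x\tan\pi\mu}{x^2+y_0^2}\,J_\mu(x)^2\,dx,
\]
and we arrive at~\eqref{eq:crit}.

Finally, we show that exactly $r$ of the $z_j(\eta)$ have positive real part for all large $\eta$. Put $\varepsilon:=1/(4\eta^2)$ and $\phi_L(\eta,t/(2\eta))=\sum b_kt^k$. Then $b_{-1}=0$, $b_0=1$, and
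\[
 k(k+2L+1)b_k=b_{k-1}-\varepsilon b_{k-2}.
\]
The sum is entire in $(t,\varepsilon)$. For $\varepsilon=0$, it equals ${}_0F_1(;2L+2;t)$, which is a multiple of $w^{-2L-1}J_{2L+1}(w)$ with $t=-w^2/4$. By Theorem~\ref{thm:known}, this function has $m$ simple zeros in $\C_+$. By the definition of $r$ and conjugation, exactly $r$ of them have positive real part. They continue analytically to zeros $t_j(\varepsilon)$, which for small $\varepsilon>0$ must be the $m$ numbers $2\eta z_j(\eta)$.

We still have to examine a possible zero with $\Re t_j(0)=0$. The function $U=t^{L+1}\sum b_kt^k$ solves $U''=(Q-\varepsilon)U$, where $Q=1/t+L(L+1)/t^2$. Let $U_0$ be its value at $\varepsilon=0$, and put
\[
 X:=\frac{t^2-2L(L+1)t}3,\qquad U_1:=\frac12X'U_0-XU_0'.
\]
Direct differentiation gives $U_1''-QU_1=-(2X'Q+XQ')U_0=-U_0$. Since $t^{-L-1}U_1$ is entire, $U_1$ differs from $\partial_\varepsilon U|_{\varepsilon=0}$ by a multiple of $U_0$. Hence $t_j'(0)=X(t_j(0))$. If $t_j(0)$ is purely imaginary, this number has real part $-|t_j(0)|^2/3<0$. Such a zero therefore moves into the left half-plane, and so $\eta_j<\infty$ if and only if $j\leq r$.
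\end{proof}

The case $\eta<0$ follows by reflection in the imaginary axis. We now show that purely imaginary zeros occur for every $\eta$. Note that $m=2n-1$ for $L\in(-2n-1/2,-2n)$, so that $z_n$ is the middle zero.

\begin{thm}\label{thm:curves}
For each $n\in\N$, there is a strictly increasing real analytic function $\Lambda_n:(0,\infty)\to(-2n-1/2,-2n)$ such that
\[
 \sgn\Re z_n(\eta)=\sgn\bigl(\Lambda_n(\eta)-L\bigr)
\]
for all $\eta>0$ and $L\in(-2n-1/2,-2n)$.
\end{thm}

\begin{proof}
Fix $\eta>0$ and let $\mu\in(2n-1/2,2n)$. By~\eqref{eq:sign}, $\sgn\Re z_n=\sgn\Delta$. Let $d$ be the distance of $\mu$ from the nearer endpoint. As $d\to0$, one has $|c|\asymp1/d$. By~\eqref{eq:zero} and the monotonicity of $\beta$, it follows that $y_*^{2\mu}\asymp d$ and $\psi\to0$. At the left endpoint, $\tau\to-\pi/2$, and so $\Delta<0$ nearby. At the right endpoint, $\tau=O(d)=o(y_*)$, while $\psi/y_*$ is bounded below by a positive constant by Lemma~\ref{lem:basic}. So $\Delta>0$ nearby.

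We claim that $\partial_\mu\Delta>0$ whenever $\Delta=0$. At such a point, $\psi=-\tau\in(0,\pi/2)$ and $T:=-\tan\pi\mu\geq\tan\psi$. From the definition of $c$,
\[
 \partial_\mu\tau=\pi\sin\psi\cos\psi\left(T+\frac1T\right),\qquad \partial_\mu\log|c|=\pi\left(\frac{\cos^2\psi}{T}-T\sin^2\psi\right).
\]
With $\partial_\mu\psi$ and $\partial_\mu\beta$ taken at fixed $y$, formula~\eqref{eq:dy} gives
\[
 \partial_\mu\Delta=\partial_\mu\psi+\tan\omega\,\bigl(\partial_\mu\beta-\partial_\mu\log|c|\bigr)+\partial_\mu\tau .
\]
Lemma~\ref{lem:mu} applies because $\beta=\log|c|\geq u$. Also $0<\tan\omega\leq\psi/3\leq\frac13\tan\psi$. Hence
\[
 \partial_\mu\Delta\geq-\frac43\psi+\pi\sin\psi\cos\psi\left(T+\frac2{3T}\right).
\]
The last term is at least $2\psi$. Indeed, for $\psi\leq\pi/4$ it is at least $\frac\pi2\sin2\psi\geq2\psi$, and for $\psi\geq\pi/4$ it is at least $\pi\sin^2\psi\geq2\psi$. This proves the claim.

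Thus $\Delta$ has exactly one zero $\mu_n(\eta)$ in the interval. Both partial derivatives of $\Delta$ are positive there, by the claim and Proposition~\ref{prop:mono}. So $\mu_n$ is analytic and strictly decreasing, and we take $\Lambda_n:=-\mu_n-1/2$.
\end{proof}

The number of crossings in Theorem~\ref{thm:main} is unbounded. To state its growth, let
\[
 \xi(z):=\sqrt{1+z^2}+\log\frac{z}{1+\sqrt{1+z^2}},
\]
and let $z_0$ be the point of the ray $\arg z=\pi/4$ at which $\Re\xi=0$.

\begin{cor}
If $L\to-\infty$ in such a way that $|\sin2\pi L|$ stays bounded away from zero, then
\[
 r-p=\gamma|L|+O(1),\qquad \gamma:=\frac2\pi\Im\xi(z_0)-\frac12>0 .
\]
\end{cor}

\begin{proof}
Put $\alpha:=-2L-1$. Then $r$ is the number of zeros of $I_{-\alpha}=I_\alpha+\frac2\pi\sin(\pi\alpha)K_\alpha$ in $0<\arg z<\pi/4$. By Olver's expansions \cite{Ol}, \cite[\S10.41]{DLMF},
\[
 \xi_\alpha(z):=\frac1{2\alpha}\log\frac{\pi I_\alpha(\alpha z)}{K_\alpha(\alpha z)}=\xi(z)+O(\alpha^{-2})
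\]
uniformly for $|\arg z|\leq\pi/3$. After rescaling by $\alpha$, the zeros are the solutions of
\[
 2\alpha\,\xi_\alpha(z)=\log|2\sin\pi\alpha|+i\pi k,
\]
where $k$ runs through the integers of one fixed parity.

The function $z\xi'(z)=\sqrt{1+z^2}$ has positive real part, and $\Re\xi$ increases from $-\infty$ to $\infty$ along each ray. So the solutions lie in a fixed compact part of the sector $0\leq\arg z\leq\pi/4$. There $\Re(z\xi_\alpha')>0$ for large $\alpha$, by Cauchy's inequalities. The solutions therefore lie on one level arc of $\Re\xi_\alpha$, which crosses the sector and along which $\Im\xi_\alpha$ increases from $0$ to $\Im\xi(z_0)+O(1/\alpha)$. Hence $r=\frac\alpha\pi\Im\xi(z_0)+O(1)$, while $p=|L|/2+O(1)$. Finally,
\[
 \Im\xi(z_0)-\frac\pi4=\int_0^{|z_0|}\Im\sqrt{1+it^2}\,\frac{dt}t>0.\qedhere
\]
\end{proof}

\begin{rem}
If $L\leq-1$ and $2L\in\Z$, the regularized function $\phi_L/\Gamma(2L+2)$ is a constant multiple of $\rho^{-2L-1}\phi_{-L-1}$; see \cite[Sec.~3]{Ch}. For $\eta\neq0$, it thus has only real zeros. Together with the reality of the zeros for $L>-3/2$ and Hurwitz's theorem for $\eta=0$, Theorem~\ref{thm:main} therefore covers all real parameters.
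\end{rem}

\begin{rem}
For $-2<L<-3/2$, one has $p=m=1$. Hence the observation in \cite[Rem.~13]{BS}, that no purely imaginary zeros occur for $\eta\neq0$, is true for all $L\geq L_*:=\lim_{\eta\to\infty}\Lambda_1(\eta)$. By Theorem~\ref{thm:curves}, it is true on no larger half-line. For the zeros $z_j$ with $j>(m+1)/2$, we have not determined how the threshold $\eta_j$ varies with $L$.
\end{rem}

\begin{rem}
The following approximate values come from truncated power series and are not used in any proof. The function $\Lambda_1$ increases from about $-2.39$ to $L_*\approx-2.16$. For $L=-9/4$, the only positive exceptional parameter is $\eta\approx0.93$, with zeros near $\pm0.745\,i$. Finally, $\gamma\approx0.084$.
\end{rem}

\end{document}
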